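\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddiv}{\operatorname{div}_v}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\allowdisplaybreaks
\title[A short proof of sharp kinetic boundary regularity]{A short proof of the sharp boundary regularity for kinetic Fokker-Planck equations}
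\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Weidner proved that solutions to linear kinetic Fokker-Planck equations with diffuse reflection or prescribed in-flow are $C^{1/2}$ up to the boundary and smooth away from the grazing set. We give a short proof of both statements, based on one explicit barrier and the fundamental solution of the Kolmogorov equation. It uses no Liouville theorem, blow-up argument, boundary expansion, or kinetic Schauder theory. The $C^{1/2}$ estimate is obtained for H\"older continuous coefficients in $C^2$ domains.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the boundary regularity of solutions to
\begin{align}\label{eq:FP}
(\partial_t+v\cdot\nabla_x)f-\ddiv(A\nabla_vf)=B\cdot\nabla_vf+F\quad\text{in }(0,T)\times\Omega\times\R^n,
\end{align}
where $\Omega\subset\R^n$ is a bounded domain and $A$ is symmetric with $\Lambda^{-1}I\le A\le\Lambda I$. If $n_x$ is the outer unit normal, the boundary consists of the outgoing, incoming, and grazing sets
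\begin{align*}
\gamma_\pm=(0,T)\times\{x\in\partial\Omega,\ \pm v\cdot n_x>0\},\qquad
\gamma_0=(0,T)\times\{x\in\partial\Omega,\ v\cdot n_x=0\}.
\end{align*}

Solutions are singular at $\gamma_0$ even for constant coefficients, as an explicit one-dimensional solution of homogeneity $\frac12$ shows \cite{GJW99,HJV14}. H\"older continuity with a small exponent was established in \cite{Sil22,Zhu24}. Kim and Weidner \cite{KiWe26a} then proved that $\frac12$ is the exact exponent for diffuse reflection and for general in-flow data. Our aim is to give a simpler proof of their result.

\subsection{Optimal regularity estimates}

The diffuse reflection condition reads\footnote{The integral runs over the outgoing velocities, as in \cite{Zhu24} and in the proofs of \cite{KiWe26a}.}
\begin{align}\label{eq:diffuse}
f=\cN f\quad\text{on }\gamma_-,\qquad \cN f(t,x,v)=\cM(t,x,v)\int_{\R^n}f(t,x,w)(w\cdot n_x)_+\,dw.
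\end{align}
We write $\jap v=1+|v|$, and H\"older spaces are kinetic unless stated otherwise (see Section \ref{sec:prelim}). The following is \cite[Theorem 1.1]{KiWe26a}.

\begin{theorem}\label{thm:diffuse}
Suppose that $\Omega$, $A,B,F$, and $\cM$ are smooth, and that $f$ is a weak solution to \eqref{eq:FP}, \eqref{eq:diffuse}, where $f,F,\cM$ have fast decay.\footnote{Fast decay means that $f$, $F$, and all derivatives of $\cM$ are $O(\jap v^{-k})$ for every $k$. As in \cite[Theorem 7.1]{KiWe26a}, smoothness of $A,B,F$ includes control for large $v$. We only ask that each of their derivatives grows at most polynomially.} Let $[t_0,t_1]\subset(0,T)$. Then:
\begin{itemize}
\item[(i)] $f\in C^\infty(([t_0,t_1]\times\overline\Omega\times\R^n)\setminus\gamma_0)$.
\item[(ii)] There are $q,C>0$, independent of $f$ and $F$, such that
\begin{align}\label{eq:est-diffuse}
\|f\|_{C^{1/2}([t_0,t_1]\times\overline\Omega\times\R^n)}\le C\big(\|\jap v^qf\|_{L^\infty}+\|\jap v^qF\|_{L^\infty}\big).
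\end{align}
\end{itemize}
\end{theorem}

The norms on the right are taken over $(0,T)\times\Omega\times\R^n$. Along the way we prove the companion result \cite[Theorem 1.3]{KiWe26a} for the in-flow condition
\begin{align}\label{eq:inflow}
f=g\quad\text{on }\gamma_-.
\end{align}

\begin{theorem}\label{thm:inflow}
Suppose that $\Omega$, $A,B,F$, and $g$ are smooth, and that $f$ is a weak solution to \eqref{eq:FP}, \eqref{eq:inflow}. Let $[t_0,t_1]\subset(0,T)$ and $\eps\in(0,\frac12)$. Then:
\begin{itemize}
\item[(i)] $f\in C^\infty(([t_0,t_1]\times\overline\Omega\times\R^n)\setminus\gamma_0)$.
\item[(ii)] There are $q,C>0$, independent of $f,g$, and $F$, such that
\begin{align}\label{eq:est-inflow}
\|f\|_{C^{1/2}([t_0,t_1]\times\overline\Omega\times\R^n)}\le C\big(\|\jap v^qf\|_{L^1}+[g]_{C^{1/2+\eps}_q(\gamma_-)}+\|\jap v^qF\|_{L^\infty}\big).
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
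The same proof gives \eqref{eq:est-diffuse} and \eqref{eq:est-inflow} for $A\in C^\eps$, $B,F\in L^\infty$, $g,\cM\in C^{1/2+\eps}$, and $\partial\Omega\in C^2$ (see Theorem \ref{thm:rough}). In \cite{KiWe26a} this is shown for $\partial\Omega\in C^{2,\eps}$. That paper also contains examples showing that the exponent is sharp, Schauder estimates of finite order away from $\gamma_0$, and higher order asymptotics at $\gamma_0$. We do not revisit these results.
\end{remark}

Let us describe the closest earlier arguments.
\begin{itemize}
\item The proof in \cite{KiWe26a} starts from a one-dimensional boundary Harnack principle. It derives Liouville theorems in the half-line and the half-space, obtains an expansion at $\gamma_0$ by blow-up, and combines it with the Schauder theory at $\gamma_\pm$ from \cite{RoWe25}. The later treatment of Maxwell boundary conditions \cite{KiWe26c} also proceeds by Liouville theorems and blow-up.
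\item Barriers built from the explicit solution appear in \cite{HJV14,Zhu25,KiWe26a,KiWe26b}. In particular, Zhu \cite{Zhu25} uses one to obtain a $C^{1/2}$ estimate for classical solutions to equations in non-divergence form with $g=0$.
\end{itemize}

\subsection{Strategy of the proof}

Two obstacles to a barrier proof are pointed out in \cite{KiWe26a}: rough in-flow data cannot be subtracted, and perturbing the coefficients costs a small part of the exponent. Both can be removed by summing over scales instead of iterating a decay estimate.

\subsubsection{Non-zero in-flow}
For constant coefficients and $z_1\in\gamma_-\cup\gamma_0$, we construct supersolutions $b_r\ge0$ that equal $1$ outside the ball of radius $r$ around $z_1$ and satisfy $b_r\le C(d(\cdot,z_1)/r)^{1/2}$. The dyadic sum $\sum_r r^\beta b_r$ dominates boundary data of size $d(\cdot,z_1)^\beta$. For $\beta>\frac12$ it is still $O(d(\cdot,z_1)^{1/2})$, because $\sum_rr^{\beta-1/2}<\infty$.

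\subsubsection{Equations with coefficients}
Suppose that $f\in C^\alpha$ and $A\in C^\eps$. We freeze $A$ at a point $z_0$ and subtract from $f$ the potential of the error $\ddiv((A-A(z_0))\nabla_vf)$ \emph{in the whole space}. This potential has regularity $\alpha+\eps$ at $z_0$. It changes the boundary values, but this is harmless by the previous step. Hence $f$ has regularity $\alpha+\eps$ if this number is below $\frac12$, and exactly $\frac12$ if it is above.

\subsubsection{Diffuse reflection}
Following \cite{Zhu24,KiWe26a}, we view $\cN f$ as an in-flow datum whose regularity comes from estimates at $\gamma_+$. As in \cite{KiWe26a}, we prove that it is smooth by taking tangential difference quotients. Our in-flow estimate admits sources in a Morrey space which contains $\nabla_vf$. It therefore applies directly to the difference quotients, and no pointwise gradient bounds are needed.

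\medskip
Summing barriers over scales and freezing coefficients with potentials are classical devices. For the latter in the interior kinetic setting, see \cite{MaPo98,PoRa01}. Extension by zero, with a measure on the boundary as in Lemma \ref{lem:away}, is also used in \cite{KiWe26c}. The only boundary regularity result for kinetic equations that we quote is the H\"older continuity from \cite{Sil22,Zhu24}, and we use it only qualitatively. The other inputs are Kolmogorov's fundamental solution, the asymptotics of the Airy function, H\"ormander's theorem, and classical parabolic Schauder theory.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:constant} treats constant coefficients. Sections \ref{sec:inflow} and \ref{sec:diffuse} deal with the two boundary conditions in the half-space, and Section \ref{sec:main} passes to general domains.

\section{Preliminaries}\label{sec:prelim}

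For $z=(t,x,v)$ we set
\begin{gather*}
z_1\circ z_2=(t_1+t_2,\,x_1+x_2+t_2v_1,\,v_1+v_2),\qquad S_rz=(r^2t,r^3x,rv),\\
\|z\|=\max\{|t|^{1/2},|x|^{1/3},|x-tv|^{1/3},|v|\},\qquad d(z_1,z_2)=\|z_1^{-1}\circ z_2\|.
\end{gather*}
Since $\|z^{-1}\|=\|z\|$ and $\|z_1\circ z_2\|\le\|z_1\|+\|z_2\|$, $d$ is a left-invariant metric. It is equivalent to the kinetic distance used in \cite{KiWe26a}. Its open balls $Q_r(z)$ have measure $cr^N$, where $N=4n+2$. If $\ell=|t_1-t_2|+|x_1-x_2|$, then
\begin{align}\label{eq:compare}
\begin{aligned}
\ell&\le C\jap{v_1}\,d(z_1,z_2)^2&&\text{if }d(z_1,z_2)\le2,\\
d(z_1,z_2)&\le C(\jap{v_1}\ell)^{1/3}&&\text{if }v_1=v_2\text{ and }\ell\le1.
\end{aligned}
\end{align}

For $\beta\in(0,1)$, $C^\beta$ is the H\"older space of the metric $d$. We also use the Morrey norm
\begin{align*}
\|G\|_{M^\beta(E)}=\sup_{z,\ r>0}r^{1-\beta-N/2}\|G\|_{L^2(E\cap Q_r(z))},
\end{align*}
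which scales like the velocity gradient of a $C^\beta$ function. On subsets of a unit ball, $\|G\|_{M^\alpha}\le C\|G\|_{M^\beta}\le C\|G\|_{L^\infty}$ for $\alpha\le\beta$. For $X\in\{L^\infty,C^\beta,M^\beta\}$ and $q\in\R$ we put
\begin{align*}
\|u\|_{X_q(E)}=\sup_{z\in E}\jap v^q\|u\|_{X(E\cap Q_1(z))},
\end{align*}
and we define the seminorm $[u]_{C^\beta_q(E)}$ in the same way. Finally, $Y=\partial_t+v\cdot\nabla_x$ and $\Sigma=\gamma_-\cup\gamma_0$.

\subsection{Weak solution concept}

A weak solution to \eqref{eq:FP}, \eqref{eq:inflow} is a function with $f,\nabla_vf$ locally in $L^2$ up to the boundary such that
\begin{align*}
\int\big(-fY\xi+A\nabla_vf\cdot\nabla_v\xi-(B\cdot\nabla_vf+F)\xi\big)=\int_{\gamma_-}g\,\xi\,|v\cdot n_x|
\end{align*}
for all test functions $\xi$ whose support does not meet $\gamma_+$. For \eqref{eq:diffuse} one takes $g=\cN f$, computed from the trace of $f$ on $\gamma_+$.

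\begin{lemma}[\cite{Sil22,Zhu24}]\label{lem:DG}
Let $\partial\Omega\in C^{1,1}$, let $A$ be measurable and uniformly elliptic, and let $B,F$ be locally bounded. Let $f$ be a weak solution to \eqref{eq:FP}, \eqref{eq:inflow}, and let $z_0\in(0,T)\times\overline\Omega\times\R^n$. If $z_0\in\Sigma$, assume that $g$ is H\"older continuous on $\gamma_-$ near $z_0$. Then $f$ is H\"older continuous up to the boundary near $z_0$, with some exponent, and there $f=g$ pointwise on $\gamma_-$.
\end{lemma}

Until Section \ref{sec:main} we work in the half-space $\cD=\R\times\{x_n>0\}\times\R^n$, where $\Sigma=\{x_n=0,\ v_n\ge0\}$. We write $H_r(z)=Q_r(z)\cap\overline\cD$, always with $z\in\overline\cD$. The reflection $(t,x,v)\mapsto(-t,-x,v)$ preserves $Q_r(0)$, which gives $|H_r(z)|\ge\frac12|Q_r(z)|$. The dilations $S_r$ preserve $\cD$ and $\Sigma$. We rescale only with these dilations, and all local estimates are uniform in the center of the ball. This relies on the flux bound
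\begin{align}\label{eq:flux}
\int_{Q_r(z_0)\cap\{x_n=h\}}|v_n|\,dt\,dx'\,dv\le Cr^{N-2}\qquad\text{for all }z_0,r,h.
\end{align}
To see it, let $r=1$ and $\nu=v_{0,n}$. On the slice, $|v_n|\le|\nu|+1$, and $t$ lies in an interval of length at most $2\min\{1,1/|\nu|\}$.

We consider the equation
\begin{align}\label{eq:L}
Lf:=Yf-\ddiv(A\nabla_vf)-B\cdot\nabla_vf=F+\ddiv G.
\end{align}
By a \emph{solution} in a relatively open set $H\subset\overline\cD$ we mean a function $f\in C(H)$ with $\nabla_vf\in L^2_{\rm loc}(H\cap\cD)$ that satisfies \eqref{eq:L} in $H\cap\cD$ in the sense of distributions. Its in-flow datum is simply $f|_\Sigma$.

\begin{lemma}\label{lem:cacc}
Let $0<\alpha\le\beta<1$, $R\le1$, and $R|B|\le1$. If $f$ is a solution in $H_R=H_R(z_0)$, then
\begin{align*}
\|\nabla_vf\|_{M^\alpha(H_{R/2})}\le C\big([f]_{C^\alpha(H_R)}+\|F\|_{M^\beta(H_R)}+\|G\|_{M^\beta(H_R)}\big).
\end{align*}
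\end{lemma}

\begin{proof}
Let $z\in H_{R/2}$ and $r\le R/4$. Take a cutoff $\eta$ between $Q_r(z)$ and $Q_{2r}(z)$ with $|\nabla_v\eta|^2+|Y\eta|\le Cr^{-2}$. Let $\chi_h=\chi(x_n/h)$, where $\chi$ increases smoothly from $0$ to $1$ on $[1,2]$. We test with $(f-f(z))\eta^2\chi_h$. This is justified by mollifying in $(t,x)$, which commutes with $Y$. The only term absent from the usual Caccioppoli inequality is $\frac12\int(f-f(z))^2\eta^2v_n\partial_{x_n}\chi_h$, and \eqref{eq:flux} controls it uniformly in $h$. As $h\to0$,
\begin{align*}
\int_{H_r(z)}|\nabla_vf|^2\le Cr^{N-2}\Big(\osc_{H_{2r}(z)}f\Big)^2+C\int_{H_{2r}(z)}\big(|G|^2+r^2|F|^2\big).
\end{align*}
This is the claim for small balls. Larger ones are handled by covering.
\end{proof}

\subsection{The fundamental solution}

Let $A_0$ be a constant symmetric matrix with $\Lambda^{-1}I\le A_0\le\Lambda I$, and let $L_0=Y-\ddiv(A_0\nabla_v)$. With $|\xi|_0^2=A_0^{-1}\xi\cdot\xi$, the fundamental solution \cite{Kol34} is
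\begin{align*}
\Gamma(t,x,v)=\frac{c_n}{t^{2n}\det A_0}\exp\Big(-\frac{|v|_0^2}{4t}-\frac{3|x-tv/2|_0^2}{t^3}\Big)\one_{\{t>0\}}.
\end{align*}
Write $k*\Theta(z)=\int k(\zeta^{-1}\circ z)\Theta(\zeta)\,d\zeta$. For compactly supported distributions $U$ and $G$,
\begin{align*}
L_0(\Gamma*U)=U=\Gamma*L_0U,\qquad \Gamma*\ddiv G=\Gamma_1*G,\quad\text{where }\Gamma_1=(\nabla_v+t\nabla_x)\Gamma.
\end{align*}
Set $\Gamma_2=\Gamma$. For $j=1,2$, the kernel $\Gamma_j$ is smooth away from $0$ and homogeneous of degree $j-N$ under $S_r$. Scaling to $\|\zeta\|=1$ gives
\begin{align}\label{eq:kernel}
|\Gamma_j(\zeta)|\le C\|\zeta\|^{j-N},\qquad|\Gamma_j(\zeta\circ\xi)-\Gamma_j(\zeta)|\le C\|\xi\|\|\zeta\|^{j-N-1}\quad\text{if }\|\xi\|\le\tfrac12\|\zeta\|.
\end{align}

\section{Constant coefficients in the half-space}\label{sec:constant}

The main result of this section is the following pointwise estimate. Constants depend only on $n,\Lambda,\beta$.

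\begin{proposition}\label{prop:constant}
Let $\beta\in(0,1)\setminus\{\frac12\}$. Let $u\in C(H_1(z_0))$ satisfy $L_0u=0$ in $Q_1(z_0)\cap\cD$ in the sense of distributions, and assume
\begin{align*}
\osc_{H_1(z_0)}u\le1,\qquad\osc_{\Sigma\cap Q_r(z_0)}u\le r^\beta\quad\text{for all }r\le1.
\end{align*}
Then $|u(z)-u(z_0)|\le Cd(z,z_0)^{\min\{\beta,1/2\}}$ for $z\in H_1(z_0)$.
\end{proposition}

\subsection{Regularity away from the incoming boundary}

\begin{lemma}\label{lem:away}
Let $Q_1(z_0)\cap\Sigma=\emptyset$, and let $u\in C(H_1(z_0))$ be bounded with $L_0u=0$ in $Q_1(z_0)\cap\cD$. Then $u$ is smooth up to the boundary near $z_0$, and
\begin{align*}
|u(z)-u(z_0)|\le Cd(z,z_0)\osc_{H_1(z_0)}u\qquad\text{for }z\in H_1(z_0).
\end{align*}
\end{lemma}

\begin{proof}
We may assume $|u|\le1$. On $Q_{1/2}(z_0)\cap\{x_n=0\}$ we have $v_n\le-\frac12$, since otherwise a point of $\Sigma$ would lie in $Q_1(z_0)$. Let $\eta$ be a cutoff between $Q_{1/4}(z_0)$ and $Q_{1/2}(z_0)$, obtained by left translation of a fixed one. Approximating $\one_\cD$ by $\chi(x_n/h)$, we find that $U=\eta u\one_\cD$ satisfies
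\begin{align*}
L_0U=u\one_\cD\big(Y\eta+\ddiv(A_0\nabla_v\eta)\big)-2\ddiv(u\one_\cD A_0\nabla_v\eta)+v_n\eta u\,\delta_{\{x_n=0\}}.
\end{align*}
We evaluate $U=\Gamma*L_0U$ at $z\in Q_{1/8}(z_0)\cap\cD$. The first two sources are supported outside $Q_{1/4}(z_0)$, so they only see the kernels away from $0$.

For $\zeta$ in the support of the third source, write $\zeta^{-1}\circ z=(s,y,w)$. If $s>0$, then $y_n=x_n-sv_n(\zeta)\ge s/2$. In this term we may therefore replace $\Gamma$ by $\widetilde\Gamma=\Gamma\,\chi(4y_n/s)$, with $\chi$ as in Lemma \ref{lem:cacc}. Where $\widetilde\Gamma\neq0$ we have $|y|\ge s/4$, so the Gaussian factor is at most $e^{-c/s}$. Hence $\widetilde\Gamma\in C^\infty(\R^{1+2n})$. By \eqref{eq:flux}, the third source has mass at most $C$.

It follows that $\xi\mapsto u(z_0\circ\xi)$ is the restriction of a smooth function on $Q_{1/8}(0)$ whose derivatives are bounded independently of $z_0$. This implies both claims.
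\end{proof}

\subsection{The barrier}

The next function is a multiple of the known explicit solution \cite{GJW99,HJV14}. For completeness we derive the few properties that we need.

\begin{lemma}\label{lem:phi}
There is a continuous function $\phi\ge0$ on $[0,\infty)\times\R$ that is smooth and solves $v\partial_x\phi=\partial_{vv}\phi$ for $x>0$, and satisfies
\begin{align*}
\phi\le C(x^{1/6}+|v|^{1/2}),\qquad\phi\le C(x/v)^{1/4}\ \text{ if }v>0,\qquad\phi\ge2|v|^{1/2}\ \text{ if }v^3\le4x.
\end{align*}
\end{lemma}

\begin{proof}
The function $x^{1/6}\Phi(vx^{-1/3})$ solves the equation if and only if
\begin{align*}
E(s):=\Phi''+\tfrac{s^2}3\Phi'-\tfrac s6\Phi=0.
\end{align*}
We take
\begin{align*}
\Phi(s)=\int_s^\infty e^{-\sigma^3/18}y(\sigma)\,d\sigma,\qquad y(s)=\Ai(12^{-2/3}s^2).
\end{align*}
Recall that $\Ai''(\tau)=\tau\Ai(\tau)$, that $\Ai$ is positive with bounded derivative on $[0,\infty)$, and that $\Ai(\tau)\sim c\tau^{-1/4}e^{-\frac23\tau^{3/2}}$ as $\tau\to\infty$ \cite[Chapter 9]{DLMF}. Thus $y>0$ and $y(s)\sim c|s|^{-1/2}e^{-|s|^3/18}$ as $|s|\to\infty$. Consequently $\Phi>0$, the functions $\Phi,\Phi',\Phi''$ decay exponentially at $+\infty$, and $\Phi(s)\sim c|s|^{1/2}$ at $-\infty$. Moreover,
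\begin{align*}
sE'-E=s\Phi'''+\big(\tfrac{s^3}3-1\big)\Phi''+\tfrac{s^2}6\Phi'=-e^{-s^3/18}\big(sy''-y'-\tfrac{s^5}{36}y\big)=0.
\end{align*}
So the smooth function $E$ is linear. It vanishes at $+\infty$, hence $E\equiv0$.

The asymptotics give $\Phi(s)\le C(1+|s|^{1/2})$ on $\R$, $\Phi(s)\le Cs^{-1/4}$ for $s>0$, and $\Phi(s)\ge c|s|^{1/2}$ for $s^3\le4$. They also give continuity of $x^{1/6}\Phi(vx^{-1/3})$ up to $x=0$. A large multiple of this function has all the required properties.
\end{proof}

We call $b\in C(\overline\cD)$ a \emph{supersolution} if every $z^*\in\overline\cD\setminus\Sigma$ has the following property: there is a function $\tilde b$, smooth up to the boundary near $z^*$, with $\tilde b\ge b$ near $z^*$, $\tilde b(z^*)=b(z^*)$, and $L_0\tilde b(z^*)\ge0$. Linear combinations of supersolutions with positive coefficients are supersolutions.

\begin{lemma}\label{lem:barrier}
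For $z_1\in\Sigma$ and $r>0$ there is a supersolution $b_r$ with $b_r=1$ outside $Q_r(z_1)$ and $0\le b_r\le C(d(\cdot,z_1)/r)^{1/2}$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. On $[0,\infty)\times\R$ define
\begin{align*}
\psi_1=\phi+v-v^2\ \text{ on }\{|v|\le\tfrac12\},\qquad\psi_2=2\phi+\frac xv\ \text{ on }\{v>0,\ v^3\ge4x\},
\end{align*}
and let $\psi=\min\{\frac14,\psi_1,\psi_2\}$, where each $\psi_i$ is counted only on its own domain. Then
\begin{align}\label{eq:psi}
(v\partial_x-\partial_{vv})\psi_1=2,\qquad(v\partial_x-\partial_{vv})\psi_2=1-2xv^{-3}\ge\tfrac12.
\end{align}
By the lower bound in Lemma \ref{lem:phi}, we have $\psi_1\ge0$, and $\psi_1\ge\frac14$ for $|v|=\frac12$. On the curve $v^3=4x>0$ we have $\psi_2>\phi+2v^{1/2}$, which exceeds $\psi_1$ if $v\le\frac12$ and exceeds $\frac14$ if $v\ge\frac12$. Also $\psi_1(0,0)=0$. Hence $\psi$ is continuous and nonnegative. Moreover, at each point other than the origin where $\psi<\frac14$, it equals one of the $\psi_i$ that is defined in a whole relative neighborhood of that point.

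Let $a=(A_0)_{nn}$, write $z_1^{-1}\circ z=(s,y,w)$, and set
\begin{align*}
b_1(z)=\min\{1,\ \kappa\psi(ax_n,v_n)+P(z)\},\qquad P=4(s^2+|y|^2+|w|^2).
\end{align*}
The set $\{P<1\}$ lies in $Q_1(z_1)$, and $|L_0P|\le C$ there. By \eqref{eq:psi}, $L_0[\psi_i(ax_n,v_n)]\ge a/2$. By Lemma \ref{lem:away}, $\phi(ax_n,v_n)$ is smooth up to $\gamma_+$. So for a large $\kappa=\kappa(n,\Lambda)\ge4$, the function $b_1$ is a supersolution: we take $\tilde b=1$ where $b_1=1$, and $\tilde b=\kappa\psi_i+P$ elsewhere.

It remains to bound $b_1(z)$ when $\rho=d(z,z_1)<1$. Clearly $P\le12\rho^2$. With $\nu=v_{1,n}\ge0$, we have $x_n\le\rho^3+\rho^2\nu$ and $|v_n-\nu|\le\rho$. There are two cases.
\begin{itemize}
\item Let $\nu\le8\sqrt\Lambda\rho$. Then $x_n\le C\rho^3$ and $|v_n|\le C\rho$. If $|v_n|\le\frac12$, then $\psi\le\psi_1\le C\rho^{1/2}$. Otherwise $\rho\ge c$, and the same bound follows from $\psi\le\frac14$.
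\item Let $\nu>8\sqrt\Lambda\rho$. Then $v_n\ge\nu/2$, $ax_n/v_n\le4\Lambda\rho^2$, and $v_n^3\ge4ax_n$. Hence $\psi\le\psi_2\le C\rho^{1/2}$ by Lemma \ref{lem:phi}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Let $\mu=\min\{\beta,\frac12\}$, and let $z_1\in\Sigma$ realize the distance $\delta$ from $z_0$ to $\Sigma$. If $\delta\ge\frac18$, Lemma \ref{lem:away} gives the result. Otherwise it suffices to prove
\begin{align}\label{eq:osc}
\osc_{H_r(z_0)}u\le Cr^\mu\qquad\text{for all }r\in(0,\tfrac18]\text{ with }r\ge\delta.
\end{align}
Indeed, for $d(z,z_0)<\delta$, Lemma \ref{lem:away} in $H_\delta(z_0)$ then gives
\begin{align*}
|u(z)-u(z_0)|\le Cd(z,z_0)\delta^{\mu-1}\le Cd(z,z_0)^\mu.
\end{align*}

Assume $u(z_1)=0$. Let $r_k=2^{-k}$, choose $m$ with $r_{m+1}<r\le r_m$, and consider the supersolution
\begin{align*}
W=4r_m^\beta+4\sum_{k=1}^mr_k^\beta\,b_{r_k}
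\end{align*}
on the compact set $Z=\{z\in\overline\cD:d(z,z_1)\le\frac12\}$. Where $d(z,z_1)=\frac12$, we have $W\ge1\ge|u|$. On $\Sigma\cap Z$ we have $|u(z)|\le(r+d(z,z_1))^\beta\le W(z)$. Here we use the first term of $W$ if $d(z,z_1)<r_m$, and the $k$-th summand if $r_k\le d(z,z_1)<r_{k-1}$.

We claim that $|u|\le W$ on $Z$. If not, then for one of the signs and a small $\theta>0$, the function $\pm u-W-\theta(t-t_1+1)$ has a positive maximum on $Z$ at some $z^*\notin\Sigma$ with $d(z^*,z_1)<\frac12$. By Lemma \ref{lem:away}, $u$ is smooth near $z^*$. Replacing $W$ by a function touching it from above, we obtain a smooth function $V$ with a local maximum at $z^*$ and $L_0V(z^*)\le-\theta$. On the other hand, $\nabla_v^2V(z^*)\le0$ and $YV(z^*)=v_n\partial_{x_n}V(z^*)$. The last quantity vanishes if $z^*\in\cD$. It is nonnegative if $z^*\in\gamma_+$, because there $v_n<0$ and $\partial_{x_n}V\le0$. Thus $L_0V(z^*)\ge0$, a contradiction.

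On $H_r(z_0)\subset H_{2r}(z_1)$ we conclude, using $\beta\ne\frac12$, that
\begin{align*}
|u|\le Cr^\beta+Cr^{1/2}\sum_{k=1}^mr_k^{\beta-1/2}\le Cr^\mu.
\end{align*}
This proves \eqref{eq:osc}.
\end{proof}

\section{Optimal boundary regularity with in-flow condition}\label{sec:inflow}

We now pass to H\"older continuous coefficients. Fix $\eps\in(0,1)$. For a ball $H=H_R(z_0)$ with $R\le1$ we assume
\begin{align}\label{eq:small}
R^\eps[A]_{C^\eps(H)}+R\|B\|_{L^\infty(H)}\le1,
\end{align}
and for $\beta\in(0,1)\setminus\{\frac12\}$ we set
\begin{gather*}
\cE^\beta(H)=[f]_{C^\beta(\Sigma\cap H)}+\|F\|_{M^\beta(H)}+\|G\|_{M^\beta(H)},\\
\mu=\begin{cases}\beta&\text{if }\Sigma\cap H=\emptyset,\\ \min\{\beta,\frac12\}&\text{otherwise.}\end{cases}
\end{gather*}

\begin{theorem}\label{thm:local}
Assume \eqref{eq:small}, and let $f$ be a solution to \eqref{eq:L} in $H=H_R(z_0)$ that is locally H\"older continuous in $H$ with some exponent. Then
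\begin{align*}
\|f\|_{L^\infty(H_{R/2}(z_0))}+R^\mu[f]_{C^\mu(H_{R/2}(z_0))}\le C\big(R^{-N}\|f\|_{L^1(H)}+R^\beta\cE^\beta(H)\big),
\end{align*}
where $C$ depends only on $n,\Lambda,\eps,\beta$.
\end{theorem}

\subsection{Freezing the coefficients}

\begin{lemma}\label{lem:potential}
Let $0<\alpha\le\beta<1$ and $j\in\{1,2\}$. Let $\Theta$ have compact support and satisfy
\begin{align*}
\int_{Q_r(z)}|\Theta|\le r^{N-j+\alpha}\big(r+d(z,z_0)\big)^{\beta-\alpha}\qquad\text{for all }z\text{ and }r>0.
\end{align*}
Then $w=\Gamma_j*\Theta$ is continuous, and $|w(z)-w(z_0)|\le Cd(z,z_0)^\beta$ for all $z$.
\end{lemma}

\begin{proof}
By the first bound in \eqref{eq:kernel} and a dyadic decomposition, the ball $Q_r(z)$ contributes at most $Cr^\alpha(r+d(z,z_0))^{\beta-\alpha}$ to $w(z)$, with the integrand taken in absolute value. This gives continuity. With $\delta=d(z,z_0)$, it also shows that $Q_{2\delta}(z_0)\subset Q_{3\delta}(z)$ contributes at most $C\delta^\beta$ to each of $w(z)$ and $w(z_0)$. By the second bound in \eqref{eq:kernel}, the rest of the difference is at most
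\begin{align*}
C\delta\sum_{k\ge1}(2^k\delta)^{j-N-1}\int_{Q_{2^{k+1}\delta}(z_0)}|\Theta|\le C\delta\sum_{k\ge1}(2^k\delta)^{\beta-1}\le C\delta^\beta.
\end{align*}
\end{proof}

\begin{lemma}\label{lem:step}
Assume \eqref{eq:small} and $0<\alpha\le\beta\le\alpha+\eps$. If $f\in C^\alpha(H)$ is a solution in $H=H_R(z_0)$, then for $z\in H$,
\begin{align*}
|f(z)-f(z_0)|\le C\Big(\frac{d(z,z_0)}R\Big)^\mu\big(R^\alpha[f]_{C^\alpha(H)}+R^\beta\cE^\beta(H)\big).
\end{align*}
\end{lemma}

\begin{proof}
By scaling we assume $R=1$ and $[f]_{C^\alpha(H)}+\cE^\beta(H)\le1$. We only need to consider $z\in H'=H_{1/2}(z_0)$. Lemma \ref{lem:cacc} gives $\|\nabla_vf\|_{M^\alpha(H')}\le C$. With $A_0=A(z_0)$, we have $L_0f=\ddiv\Theta_1+\Theta_2$ in $H'\cap\cD$, where
\begin{align*}
\Theta_1=\big((A-A_0)\nabla_vf+G\big)\one_{H'},\qquad\Theta_2=(B\cdot\nabla_vf+F)\one_{H'}.
\end{align*}
On $H'$ it holds $|A-A_0|\le d(\cdot,z_0)^\eps\le d(\cdot,z_0)^{\beta-\alpha}$. By the Cauchy-Schwarz inequality, for all $z$ and $r>0$,
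\begin{align*}
\int_{Q_r(z)}|\Theta_1|&\le Cr^{N-1+\alpha}\big(r+d(z,z_0)\big)^{\beta-\alpha},\\
\int_{Q_r(z)}|\Theta_2|&\le C\min\{r,1\}^{N-1+\alpha}\le Cr^{N-2+\beta}.
\end{align*}
By Lemma \ref{lem:potential}, $w=\Gamma_1*\Theta_1+\Gamma_2*\Theta_2$ is continuous with $|w(z)-w(z_0)|\le Cd(z,z_0)^\beta$. Hence $u=f-w$ is continuous on $H'$, solves $L_0u=0$ in $H'\cap\cD$, and satisfies
\begin{align*}
\osc_{H'}u\le C,\qquad\osc_{\Sigma\cap Q_r(z_0)}u\le Cr^\beta\quad\text{for }r\le\tfrac12.
\end{align*}
Proposition \ref{prop:constant}, or Lemma \ref{lem:away} if $\Sigma\cap H=\emptyset$, yields $|u(z)-u(z_0)|\le Cd(z,z_0)^\mu$. Since $f=u+w$, the proof is complete.
\end{proof}

\subsection{Optimal regularity up to the grazing set}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $R=1$, write $H_s=H_s(z_0)$, and assume that $\cE=\cE^\beta(H_1)$ is finite.

\textbf{Step 1.} Suppose that $f$ is locally $C^\alpha$ with $\alpha<\mu$. We apply Lemma \ref{lem:step} in small balls around each point, lowering $\beta$ if necessary to a value different from $\frac12$ in $[\alpha+\frac34\eps,\alpha+\eps]$. This shows that $f$ is locally H\"older continuous with exponent $\min\{\mu,\alpha+\frac\eps2\}$. After finitely many steps, we obtain that $m(s):=[f]_{C^\mu(H_s)}$ is finite for all $s<1$.

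\textbf{Step 2.} Fix $\alpha\in(0,\mu)$ with $\alpha+\eps>\mu$. Replacing $\beta$ by $\min\{\beta,\alpha+\eps\}$ does not change $\mu$. Let $\frac12\le s<s+2h\le\frac34$. We use Lemma \ref{lem:step} in balls of radius $h$ for pairs of points at distance less than $h$, and the $C^\alpha$ seminorm for the other pairs. This gives
\begin{align*}
m(s)\le Ch^{\alpha-\mu}[f]_{C^\alpha(H_{s+h})}+C\cE.
\end{align*}
For $\ell\le h$, averaging over balls of radius $\ell$ shows that $|f|\le\ell^\mu m(s+2h)+C\ell^{-N}\|f\|_{L^1(H_1)}$ on $H_{s+h}$. Distinguishing distances below and above $\ell$, we deduce
\begin{align*}
[f]_{C^\alpha(H_{s+h})}\le3\ell^{\mu-\alpha}m(s+2h)+C\ell^{-N-\alpha}\|f\|_{L^1(H_1)}.
\end{align*}
If $\ell/h$ is a small enough constant, then
\begin{align*}
m(s)\le2^{-N-2}m(s+2h)+Ch^{-N-1}\big(\|f\|_{L^1(H_1)}+\cE\big).
\end{align*}
We iterate this from $s=\frac12$ with $h=2^{-4},2^{-5},\dots$. Since $m(\frac34)<\infty$, we obtain $m(\frac12)\le C(\|f\|_{L^1(H_1)}+\cE)$. The $L^\infty$ bound follows by averaging over $H_{1/2}$.
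\end{proof}

Next we record a version for unbounded velocities. Let $\cU\subset\R\times\{x_n\ge0\}$ be relatively open, and assume for some $m\ge0$ that
\begin{align}\label{eq:coeff}
\|A\|_{C^\eps_{-m}}+\|B\|_{L^\infty_{-m}}\le\Lambda
\end{align}
on $\cU\times\R^n$. Let $K\subset\cU$ be compact, and let $K'$ be a compact neighborhood of $K$ in $\cU$. For $z\in K\times\R^n$ put
\begin{align*}
R(z)=c\jap v^{-p},\qquad H_z=H_{R(z)}(z).
\end{align*}
If $p\ge1+m/\eps$ and $c$ is small, then $H_z\subset K'\times\R^n$ and \eqref{eq:small} holds in $H_z$. We fix any such $p$ and $c$. From now on constants may depend on them and on $K,K',m,q$.

\begin{corollary}\label{cor:weighted}
Let $f$ be a locally H\"older continuous solution in $\cU\times\R^n$. Let $\beta\in(0,1)\setminus\{\frac12\}$ and $\mu=\min\{\beta,\frac12\}$. There is $q_0=q_0(n,p)$ such that for every $q\ge0$,
\begin{align*}
\|f\|_{C^\mu_q(K\times\R^n)}+\|\nabla_vf\|_{M^\mu_q(K\times\R^n)}\le C\sup_{z\in K\times\R^n}\jap v^{q+q_0}\big(\|f\|_{L^1(H_z)}+\cE^\beta(H_z)\big).
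\end{align*}
\end{corollary}

\begin{proof}
Theorem \ref{thm:local} and Lemma \ref{lem:cacc} bound the norms on $H_{R(z)/4}(z)$, up to a power of $R(z)$. Passing to unit balls costs another such power. For $f$ we use the $L^\infty$ bound on pairs at distance at least $R(z)/4$, and for $\nabla_vf$ we cover by $CR(z)^{-N}$ small balls.
\end{proof}

\section{Optimal boundary regularity with diffuse reflection condition}\label{sec:diffuse}

We keep the setting of \eqref{eq:coeff}. In the half-space, \eqref{eq:diffuse} reads $f=\cM Jf$ on $\Sigma$, where
\begin{align*}
Jf(t,x')=\int_{\{w_n<0\}}f(t,x',0,w)|w_n|\,dw.
\end{align*}
A derivative is called \emph{tangential} if it involves only $t$ and $x'$. The two results of this section are the following.

\begin{proposition}\label{prop:flux}
Let $f$ be a locally H\"older continuous solution to \eqref{eq:L} in $(\cU\times\R^n)\setminus\Sigma$, and let $\beta\in(0,1)\setminus\{\frac12\}$. For $q=p+n+3$, the Euclidean H\"older norm of $Jf$ satisfies
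\begin{align*}
\|Jf\|_{C^{\beta/3}_{\rm eucl}(K\cap\{x_n=0\})}\le C\big(\|f\|_{L^\infty_q}+\|F\|_{M^\beta_q}+\|G\|_{M^\beta_q}\big),
\end{align*}
where the norms on the right are taken over $K'\times\R^n$.
\end{proposition}

\begin{proposition}\label{prop:smooth}
Assume that all derivatives of $A,B$ grow at most polynomially in $v$, and that $f$ and all derivatives of $F,\cM$ decay faster than any power of $v$. Let $f$ be a locally H\"older continuous solution to $Lf=F$ in $\cU\times\R^n$ with $f=\cM Jf$ on $\Sigma$. Then $f$ is smooth in $(\cU\times\R^n)\setminus\gamma_0$.
\end{proposition}

\subsection{Regularity of the diffuse reflection boundary datum}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Let the sum of the norms on the right be at most $1$. The bound for $|Jf|$ is immediate. Take two points of $K\cap\{x_n=0\}$ at Euclidean distance $\ell\le\frac12$, and attach the same velocity $w$, with $w_n<0$, to both. Call the resulting points $z_1,z_2$. For $\rho=\min\{R(z_1),|w_n|\}$, the ball $Q_\rho(z_1)$ does not meet $\Sigma$. Hence
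\begin{align*}
|f(z_1)-f(z_2)|\le C\jap w^{-q}\big(d(z_1,z_2)/\rho\big)^\beta.
\end{align*}
This follows from Theorem \ref{thm:local} if $d(z_1,z_2)<\rho/2$, and from the bound on $|f|$ otherwise. We have $d(z_1,z_2)\le C(\jap w\ell)^{1/3}$ by \eqref{eq:compare}, and $|w_n|\rho^{-\beta}\le C\jap w^{p+1}$. Multiplying by $|w_n|$ and integrating in $w$ gives the claim.
\end{proof}

By the first inequality in \eqref{eq:compare}, every function $j$ of $(t,x)$ satisfies
\begin{align}\label{eq:product}
\|\cM j\|_{C^\sigma_q}\le C\|\cM\|_{C^\sigma_{q+1}}\|j\|_{C^{\beta/3}_{\rm eucl}}\qquad\text{for }\sigma\le\tfrac23\beta.
\end{align}

\subsection{Smoothness away from the grazing set}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
For $X\in\{L^\infty,C^\beta,M^\beta\}$, write $u\in X_*$ if $\|u\|_{X_q(K\times\R^n)}<\infty$ for all $q$ and all compact $K\subset\cU$. We use the same notation for functions on $\Sigma$. A family $(u_h)$ is \emph{bounded} in $X_*$ if each of these norms stays bounded as $h\to0$. We call $u$ \emph{regular} if $u\in C^\beta_*$ and $\nabla_vu\in M^\beta_*$ for some $\beta>0$.

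Consider locally H\"older continuous solutions to
\begin{align}\label{eq:general}
Lu=\widehat F+\ddiv\widehat G,\qquad u=\cM Ju+\hat g\quad\text{on }\Sigma.
\end{align}
For $\beta<\frac12$ and $\sigma\le\frac23\beta$, Proposition \ref{prop:flux}, \eqref{eq:product}, and Corollary \ref{cor:weighted} yield the following implication for families of such solutions:
\begin{align}\label{eq:apriori}
\begin{gathered}
u\text{ bounded in }L^\infty_*,\quad\widehat F,\widehat G\text{ bounded in }M^\beta_*,\quad\hat g\text{ bounded in }C^\beta_*\\
\Longrightarrow\quad u\text{ bounded in }C^\sigma_*,\quad\nabla_vu\text{ bounded in }M^\sigma_*.
\end{gathered}
\end{align}
In particular, $f$ is regular.

\textbf{Step 1. One tangential derivative.} Let $\partial$ be the derivative in a tangential coordinate direction $e$. Suppose that $u$ is a regular solution to \eqref{eq:general}, with $\widehat F,\widehat G,\partial\widehat F,\partial\widehat G\in M^\beta_*$ and $\hat g,\partial\hat g\in C^\beta_*$ for some $\beta>0$. We claim that $\partial u$ is regular.

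The shift $\tau_hu=u(\cdot+he)$ is a left translation. It commutes with $Y$, $\nabla_v$, and $J$, and it preserves $d$. With $\delta_h=\tau_h-1$ we have
\begin{align*}
L\delta_hu&=\delta_h\widehat F+\delta_hB\cdot\tau_h\nabla_vu+\ddiv\big(\delta_h\widehat G+\delta_hA\,\tau_h\nabla_vu\big),\\
\delta_hu&=\cM J\delta_hu+\delta_h\hat g+\delta_h\cM\,\tau_hJu\quad\text{on }\Sigma.
\end{align*}
Since $u$ is regular, $Ju$ is H\"older continuous. So after decreasing $\beta$, the data of this problem, divided by $|h|$, are bounded in the spaces required in \eqref{eq:apriori}. Fix an irrational $\sigma\in(0,\frac23\beta)$.

Suppose that $|h|^{-s}\delta_hu$ is bounded in $L^\infty_*$ for some $s\in[0,1]$, as it is for $s=0$. By \eqref{eq:apriori}, this family is bounded in $C^\sigma_*$. By \eqref{eq:compare}, $|h|^{-s-\sigma/3}\delta_h^2u$ is then bounded in $L^\infty_*$. As in \cite[Lemma 5.6]{CaCa95}, we use the identity
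\begin{align*}
\delta_hu=2^{-k}\delta_{2^kh}u-\sum_{i=0}^{k-1}2^{-i-1}\delta_{2^ih}^2u,
\end{align*}
with $2^k|h|$ comparable to a small constant depending on the compact set. It shows that $s$ can be replaced by $\min\{1,s+\sigma/3\}$, provided $s+\sigma/3\neq1$. Since $\sigma$ is irrational, we reach $s=1$ after finitely many steps.

A last application of \eqref{eq:apriori} bounds $\delta_hu/h$ in $C^\sigma_*$ and its velocity gradient in $M^\sigma_*$. Letting $h\to0$, we see that $\partial u$ is regular and solves the differentiated problem.

\textbf{Step 2. All tangential derivatives.} Suppose that all tangential derivatives $\partial^\kappa f$ with $|\kappa|\le k$ are regular. For $|\kappa|=k$, the function $\partial^\kappa f$ solves \eqref{eq:general}. Its data are linear combinations of $\partial^\kappa F$ and of
\begin{align*}
\partial^{\kappa-\lambda}B\cdot\nabla_v\partial^\lambda f,\qquad\partial^{\kappa-\lambda}A\,\nabla_v\partial^\lambda f,\qquad\partial^{\kappa-\lambda}\cM\,J\partial^\lambda f,\qquad|\lambda|<k.
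\end{align*}
One more derivative of these data involves only regular functions, so Step 1 applies. By induction, all tangential derivatives of $f$ are regular. In particular $Jf$ is smooth, and so is $f|_{\gamma_-}$.

\textbf{Step 3. The remaining derivatives.} The operator $L$ satisfies H\"ormander's condition, so $f$ is smooth for $x_n>0$ \cite{Hor67}. Near a point of $\gamma_\pm$, each tangential derivative $u=\partial^\kappa f$ solves
\begin{align*}
v_n\partial_{x_n}u-\ddiv(A\nabla_vu)-B\cdot\nabla_vu=\partial^\kappa F-\partial_tu-v'\cdot\nabla_{x'}u+R_\kappa.
\end{align*}
Here $R_\kappa$ is a combination, with smooth coefficients, of $\nabla_v\partial^\lambda f$ and $\nabla_v^2\partial^\lambda f$ for $|\lambda|<|\kappa|$. For fixed $(t,x')$, this is a uniformly parabolic equation in $(x_n,v)$, because $v_n\ne0$. Near $\gamma_-$ the time variable is $x_n$, and $x_n=0$ is the initial time, at which $u$ is smooth. Near $\gamma_+$ the time variable is $-x_n$, and $x_n=0$ is the final time.

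In both situations, classical Schauder theory \cite[Chapter IV]{LSU68} applies: a solution that is continuous up to $x_n=0$, with right-hand side in the parabolic H\"older space $C^{k+\alpha}_{\rm par}$, lies in $C^{k+2+\alpha}_{\rm par}$ locally up to $x_n=0$, with an estimate. By Step 2, the following holds for $k=0$: every $\partial^\kappa f$ lies locally in $C^{k+\alpha}_{\rm par}$, uniformly in $(t,x')$, for some $\alpha>0$ depending on $\kappa$. If it holds for some $k$, then induction on $|\kappa|$ gives it for $k+2$. Hence all derivatives of $f$ are locally bounded up to $\gamma_\pm$.
\end{proof}

\begin{remark}\label{rem:inflow-smooth}
The same proof shows that a locally H\"older continuous solution to $Lf=F$ is smooth near $z_0\in\gamma_\pm$ if $A,B,F$, and $f|_{\gamma_-}$ are smooth near $z_0$. One takes $\cM=0$ and $\hat g=f|_{\gamma_-}$, and replaces the sets $K\times\R^n$ by compact subsets of a small ball $H_r(z_0)$. Then \eqref{eq:apriori} follows directly from Theorem \ref{thm:local} and Lemma \ref{lem:cacc}.
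\end{remark}

\section{Proof of main results in general domains}\label{sec:main}

We use the standard flattening, as in \cite{Sil22,Zhu24,Zhu25}. Let $\partial\Omega\in C^2$. Near a boundary point and after a rotation, $\Omega=\{x_n>\omega(x')\}$, where $\omega$ has bounded first and second derivatives on $\R^{n-1}$. Set
\begin{align*}
\varphi(x)=(x',x_n-\omega(x')),\qquad\Psi(t,x,v)=(t,\varphi(x),\nabla\varphi(x)v).
\end{align*}
Near an interior point, let $\varphi$ be a translation into $\{x_n>0\}$. The map $\Psi$ preserves Lebesgue measure and the three parts of the boundary, and it changes $\jap v$ by a bounded factor. The function $\tilde f=f\circ\Psi^{-1}$ solves \eqref{eq:L} in a set $\cU\times\R^n$, with $G=0$ and
\begin{align*}
\widetilde A\circ\Psi=\nabla\varphi\,A\,\nabla\varphi^T,\qquad\widetilde B\circ\Psi=\nabla\varphi\,B-\nabla^2\varphi[v,v],\qquad\widetilde F\circ\Psi=F.
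\end{align*}
For $x\in\partial\Omega$,
\begin{align}\label{eq:flux-flat}
\int_{\R^n}f(t,x,w)(w\cdot n_x)_+\,dw=(1+|\nabla\omega(x')|^2)^{-1/2}J\tilde f(t,x').
\end{align}

If $d(z_1,z_2)=r\le1$, then \eqref{eq:compare} and Taylor's formula give
\begin{align*}
|\nabla\varphi(x_2)v_2-\nabla\varphi(x_1)v_1|&\le C\jap{v_1}^2r,\\
|\varphi(x_2)-\varphi(x_1)-(t_2-t_1)\nabla\varphi(x_1)v_1|&\le C\jap{v_1}^2r^3.
\end{align*}
The inverse of $\Psi$ has the same form. Therefore
\begin{align}\label{eq:distortion}
d(\Psi^{\pm1}z_1,\Psi^{\pm1}z_2)\le C\jap{v_1}^2d(z_1,z_2)\qquad\text{if }d(z_1,z_2)\le1.
\end{align}
In particular, if $A,B$ satisfy \eqref{eq:coeff}, then so do $\widetilde A,\widetilde B$, with $m+2$ in place of $m$ and a larger $\Lambda$.

\subsection{The $C^{1/2}$ estimates}

\begin{theorem}\label{thm:rough}
Let $\Omega$ be a bounded $C^2$ domain, let $\eps\in(0,\frac12)$, and let $A,B$ satisfy \eqref{eq:coeff} on $(0,T)\times\Omega\times\R^n$. Let $f$ be a weak solution to \eqref{eq:FP} and $[t_0,t_1]\subset(0,T)$. There is $q=q(n,m,\eps)$ with the following properties.
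\begin{itemize}
\item[(a)] Under \eqref{eq:inflow}, the estimate \eqref{eq:est-inflow} holds with $C$ depending only on $n,m,\eps,\Lambda,\Omega,t_0$, and $T-t_1$.
\item[(b)] Under \eqref{eq:diffuse}, the estimate \eqref{eq:est-diffuse} holds with $C$ depending in addition on $\|\cM\|_{C^{1/2+\eps}_q(\gamma_-)}$, which is assumed to be finite.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\eps\le\frac1{10}$, and that the right-hand side of the estimate in question is finite. Cover $\overline\Omega$ by the interiors of finitely many compact sets, each contained in a chart as above.

(a) By Lemma \ref{lem:DG}, $f$ is locally H\"older continuous up to the boundary and $f=g$ on $\gamma_-$. In each chart we apply Corollary \ref{cor:weighted} to $\tilde f$ with $\beta=\frac12+\eps$. By \eqref{eq:distortion}, we can take $p\ge3$ and $c$ so small that the preimage of every ball $H_z$ has diameter less than $\frac12$. Then $\|\tilde f\|_{L^1(H_z)}+\cE^\beta(H_z)\le C\jap v^{2-q}E$, where $E$ is the bracket on the right of \eqref{eq:est-inflow}.

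For large $q$, we transform back and obtain the following for $z_1,z_2\in[t_0,t_1]\times\overline\Omega\times\R^n$:
\begin{gather*}
|f(z_1)|\le CE\jap{v_1}^{-1},\\
|f(z_1)-f(z_2)|\le CE\,d(z_1,z_2)^{1/2}\quad\text{if }d(z_1,z_2)\le c\jap{v_1}^{-2}.
\end{gather*}
If instead $d(z_1,z_2)>c\jap{v_i}^{-2}$ for both $i=1,2$, the first bound gives $|f(z_1)|+|f(z_2)|\le CE\,d(z_1,z_2)^{1/2}$. This proves \eqref{eq:est-inflow}. Note that only $L^1$ norms of $f$ over unit balls were used.

(b) Let $E$ be the bracket on the right of \eqref{eq:est-diffuse}, and let $I\subset(0,T)$ be a compact interval containing $[t_0,t_1]$ in its interior. By Lemma \ref{lem:DG}, $f$ is locally H\"older continuous outside $\Sigma$. Proposition \ref{prop:flux} with $\beta=\frac9{10}$, together with \eqref{eq:flux-flat}, bounds the integral in \eqref{eq:diffuse} by $CE$ in $C^{3/10}_{\rm eucl}(I\times\partial\Omega)$.

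Since $\frac12+\eps\le\frac35$, the inequality \eqref{eq:product} bounds $g=\cN f$ by $CE$ in $C^{1/2+\eps}_{q-1}(\gamma_-\cap\{t\in I\})$. If $q$ is large enough, part (a) on the interior of $I$ yields \eqref{eq:est-diffuse}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:diffuse} and \ref{thm:inflow}}

\begin{proof}[Proof of Theorem \ref{thm:diffuse}]
Part (ii) is contained in Theorem \ref{thm:rough}(b), which also shows that $f$ is locally H\"older continuous. For (i), we interpolate between the fast decay of $F$ and the polynomial bounds on its derivatives. This shows that all derivatives of $F$ decay faster than any power of $v$. Polynomial growth and fast decay of all derivatives are preserved by the smooth map $\Psi$. By \eqref{eq:flux-flat}, $\tilde f$ satisfies the diffuse reflection condition with
\begin{align*}
\widetilde\cM=(1+|\nabla\omega|^2)^{-1/2}\,\cM\circ\Psi^{-1}.
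\end{align*}
Proposition \ref{prop:smooth} therefore applies in every chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inflow}]
Part (ii) is contained in Theorem \ref{thm:rough}(a). Part (i) follows from H\"ormander's theorem in the interior, and from Lemma \ref{lem:DG} and Remark \ref{rem:inflow-smooth} near $\gamma_\pm$.
\end{proof}

\end{document}
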